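\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}

\title{On-line Ramsey numbers by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The on-line Ramsey number $\tilde{r}(t)$ is the number of edges that one player, Builder, needs to force a monochromatic $K_t$ when an opponent, Painter, colours each edge red or blue as soon as it is drawn. Conlon showed that $\tilde{r}(t) \leq 1.001^{-t} \binom{r(t)}{2}$ for infinitely many $t$, where $r(t)$ is the usual Ramsey number. We give a simpler proof, which also replaces $1.001$ by $1.05$. It rests on the inequality
\[\tilde{r}(t) \leq r(\lceil 11t/12 \rceil)^2,\]
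which we obtain for all large $t$ from one application of the pigeonhole principle.
\end{abstract}

\section{Introduction}

The Ramsey number $r(t)$ is the least $n$ for which every red/blue colouring of the edges of $K_n$ has a monochromatic $K_t$. Classical theorems of Erd\H{o}s \cite{E47} and of Erd\H{o}s and Szekeres \cite{ES35} state that, for $t \geq 2$,
\begin{equation} \label{Classical}
2^{t/2} \leq r(t) \leq 4^t.
\end{equation}
One cannot economise on edges by colouring some other graph in place of $K_n$. As Chv\'atal observed (see \cite{EFRS78}), any graph all of whose two-colourings contain a monochromatic $K_t$ has at least $\binom{r(t)}{2}$ edges. In other words, $\binom{r(t)}{2}$ is the size Ramsey number of $K_t$.

Beck \cite{B93} and, independently, Kurek and Ruci\'nski \cite{KR05} asked what happens when the graph may be chosen adaptively. In their game, played on an unlimited supply of vertices, each move consists of Builder drawing a new edge and Painter making it red or blue. The on-line Ramsey number $\tilde{r}(t)$ is the least number of moves within which Builder can be sure of obtaining a monochromatic $K_t$. A conjecture of R\"odl (see \cite{KR05}) predicts that $\tilde{r}(t) = o(\binom{r(t)}{2})$. Conlon \cite{C09} proved that along a subsequence the saving is even exponential.

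\begin{theorem}[Conlon] \label{IntroMain}
There is a constant $c > 1$ such that the inequality
\[\tilde{r}(t) \leq c^{-t} \binom{r(t)}{2}\]
holds for infinitely many $t$.
\end{theorem}

His argument gives $c = 1.001$. We give a simpler one, with $c = 1.05$, which uses nothing about Ramsey numbers beyond (\ref{Classical}). The theorem will follow in a few lines from the next bound, which needs no passage to a subsequence.

\begin{theorem} \label{IntroSquare}
For all sufficiently large $t$,
\[\tilde{r}(t) \leq r(\lceil 11t/12 \rceil)^2.\]
\end{theorem}

The overall plan is Conlon's. Builder first uses stars to find a large set which is joined in red to a red clique and in blue to a blue clique, both of order linear in $t$. He then draws a complete graph inside this set, and one gains because $r(t)$ grows exponentially on average. The difference lies in how the set is found. In \cite{C09}, Builder follows a single chain of neighbourhoods, choosing each by a biased threshold which depends on the colour that is currently ahead. The analysis must balance three parameters, bound the worst-case loss along the chain and treat lopsided chains through an estimate for off-diagonal Ramsey numbers. Our Builder keeps both neighbourhoods every time. Few sets are produced, so one of them is large. There are then no thresholds, no losses to track and no off-diagonal Ramsey numbers.

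The resulting tree of neighbourhoods is the one underlying the Erd\H{o}s--Szekeres argument. It has been used in on-line games before, notably by Conlon, Fox and Sudakov \cite[Lemma 2.2]{CFS10}, who index it by strings as we do but grow it until it contains the whole clique. An on-line form of the Erd\H{o}s--Szekeres argument is also combined with bounds on ordinary Ramsey numbers in the off-diagonal work of Conlon, Fox, Grinshpun and He \cite{CFGH19}.

\section{Complete graphs}

We begin with Builder's strategy, which proves Theorem \ref{IntroSquare}.

\begin{theorem} \label{Square}
Let $t$ be sufficiently large, $a = \lfloor t/12 \rfloor$ and $p = r(t-a)$. Then $\tilde{r}(t) \leq p^2$.
\end{theorem}

\begin{proof}
Call a string of $R$s and $B$s \emph{mixed} if each letter occurs in it at least $a$ times. Let $m = t+a$ and $N = 4t \cdot 36^a$. Builder starts with a set $V_\emptyset$ of $Np$ isolated vertices, indexed by the empty string, and plays $m$ rounds. In round $i$ he \emph{splits} every non-empty set $V_s$ for which $s$ has length $i-1$ and is not mixed. That is, he picks a vertex $v_s \in V_s$, joins it to the rest of $V_s$ and lets $V_{sR}$ and $V_{sB}$ be its red and blue neighbourhoods there. The sets split in any one round are disjoint, so these rounds use at most $mNp$ edges in all.

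Every string that arises has length at most $m$. It also has at most $a$ copies of one of the letters, because mixed strings are never extended. Specifying the length, this letter and its positions, we see that the number of such strings is at most
\[2(m+1) \sum_{j=0}^{a} \binom{m}{j} \leq 4t \left(\frac{em}{a}\right)^a \leq N,\]
since $em/a \rightarrow 13e < 36$. Each of the $Np$ vertices is either some $v_s$ or lies in a set $V_s$ that was never split. As $p > 1$, the pigeonhole principle gives an unsplit set $V_s$ with $|V_s| \geq p$.

Write $s = c_1 \cdots c_k$ and $u_i = v_{c_1 \cdots c_{i-1}}$. Then $u_i$ is joined in colour $c_i$ to all of $V_{c_1 \cdots c_i}$, a set containing $u_{i+1}, \dots, u_k$ and $V_s$. Hence, in either colour, the $u_i$ with $c_i$ of that colour form a clique which is completely joined to $V_s$ in the same colour. If $s$ is not mixed, then $k = t+a$, so one of these cliques has more than $t$ vertices and Builder has already won. If $s$ is mixed, both cliques have at least $a$ vertices. Builder then draws a complete graph on $p$ vertices of $V_s$. This contains a monochromatic $K_{t-a}$, which the clique of the same colour extends to a monochromatic $K_t$.

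Finally, (\ref{Classical}) gives $p \geq 2^{11a/2} \geq 45^a$. For large $t$ we therefore have $mN \leq 8t^2 36^a \leq p/2$, and Builder has drawn at most $mNp + \binom{p}{2} \leq p^2$ edges.
\end{proof}

To obtain Theorem \ref{IntroMain}, we look at those $t$ where $r(t)$ attains its fastest exponential rate of growth.

\begin{theorem} \label{Main}
There are infinitely many $t$ with $\tilde{r}(t) \leq 1.05^{-t} \binom{r(t)}{2}$.
\end{theorem}

\begin{proof}
Let $L = \limsup_{t \rightarrow \infty} r(t)^{1/t}$, so that $\sqrt{2} \leq L \leq 4$ by (\ref{Classical}). Theorem \ref{Square} gives $\tilde{r}(t) \leq L^{11t/6 + o(t)}$ as $t \rightarrow \infty$. Along a subsequence on which $r(t)^{1/t} \rightarrow L$, we have $\binom{r(t)}{2} = L^{2t + o(t)}$ and so
\[\tilde{r}(t) \Big/ \binom{r(t)}{2} \leq L^{-t/6 + o(t)} \leq 2^{-t/12 + o(t)}.\]
Since $2^{1/12} > 1.05$, this completes the proof.
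\end{proof}

\section{Conclusion}

The subsequence enters only in the last proof. Should $r(t)^{1/t}$ converge, the bound of Theorem \ref{Main} would hold for every large $t$. Much less would be enough for R\"odl's conjecture, which we do not settle here. By Theorem \ref{IntroSquare}, it would follow from a positive answer to a question that makes no reference to the game.

\begin{problem}
Does $r(t)/r(\lceil 11t/12 \rceil)$ tend to infinity with $t$?
\end{problem}

\end{document}
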